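\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Exact Noise Threshold for Collective Motion]{Exact Noise Threshold for Collective Motion in the Mean Field Czir\'ok Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stationary states of the nonlinear Fokker-Planck equation of the Czir\'ok model on a one-dimensional torus. Garnier, Papanicolaou, and Yang proved that the order states are linearly stable if the interaction satisfies a smallness condition and the noise is sufficiently large. We remove the smallness condition and determine the whole range of stability. For every interaction there is a single critical noise level, expressed through two universal increasing functions. Above it an order state is exponentially stable, and below it the state is unstable, for both the linearized and the nonlinear equation. If the alignment function is bounded and Lipschitz and the noise is large, then every solution converges to a stationary state. We construct traveling waves which show that this global convergence does not in general extend down to the critical level. The results also cover the model with normalized averages, where we prove stability at every noise level under a necessary and sufficient condition.
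\end{abstract}

\maketitle

\section{Introduction}

Groups of animals can agree on a direction of motion although each member reacts only to its neighbors and is subject to noise. Self-propelled particle models, starting with that of Vicsek \textit{et al.} \cite{Vicsek1995}, were designed to explain this fact. The Czir\'ok model \cite{Czirok1999} is a one-dimensional member of this family. It has been compared with experiments on locusts marching in a ring \cite{Buhl2006}, where randomness appears to help the group stay aligned \cite{Yates2009}.

Garnier, Papanicolaou, and Yang \cite{GPY} analyze the mean field limit of this model, which is specified by an alignment function $G$, an influence function $\phi$, and a noise level $\sigma$. They show that the stationary states are the spatially uniform Gaussian densities $\rho_\xi$ whose mean velocity satisfies $G(\xi)=\xi$. Their main result \cite[Propositions 2 and 3]{GPY} states that $\rho_\xi$ is linearly stable if
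\begin{equation}\label{eq:GPY}
G'(\xi)<1,\qquad |G'(\xi)\phi_k|<1\ \text{ for all }k\neq0,\qquad \sigma\text{ is large enough},
\end{equation}
where the $\phi_k$ are the Fourier coefficients of $\phi$. They also relate instability to the zeros of a Laplace transform, from which they obtain thresholds numerically in examples.

Butt\`a \textit{et al.} \cite{BFOZ} treat the variant in which the local velocity average is normalized by the local mass. They prove well-posedness, the mean field limit, and the convergence of spatially uniform solutions, and leave open the long time behavior of general solutions. For the same variant, \cite{BGHOP} gives a sufficient condition for linear stability, together with simulations and a formal spectral computation which suggest that the order states are stable at every noise level. For non-degenerate McKean-Vlasov diffusions, Cormier \cite{Cormier} derives nonlinear stability from the location of the zeros of an analytic function, and Chan-ashing and Cormier \cite{CC} deduce the metastability of the particle system. To our knowledge the corresponding zeros for the Czir\'ok model have not been located rigorously beyond sufficient conditions such as (\ref{eq:GPY}). Three questions therefore remain:
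\begin{enumerate}
\item For exactly which parameters is $\rho_\xi$ linearly stable? Can stability be gained and then lost as the noise increases?
\item Is the answer the same for the nonlinear equation?
\item Do solutions that start far from equilibrium converge?
\end{enumerate}

Our main result answers the first question. We construct two increasing functions $\Omega$ and $\mu$ on $(0,\infty)$, which depend on no parameter of the model, such that the Fourier mode of wavenumber $D_k=2\pi k/L\neq0$ is stable if and only if
\begin{equation}\label{eq:criterion}
G'(\xi)\phi_k+\frac{|G'(\xi)\phi_k\,\xi D_k|}{\Omega(\sigma^2D_k^2/2)}\ \leq\ \mu(\sigma^2D_k^2/2).
\end{equation}
It follows that there is a single finite threshold $\sigma_c$, and that the second condition in (\ref{eq:GPY}) is unnecessary. We count unstable eigenvalues by following their crossings of the imaginary axis, in the tradition of Penrose \cite{Penrose}. The difficulty is to show that crossings occur at only one pair of frequencies and that the resulting condition is monotone in $\sigma$. We obtain both facts from a maximum principle for a complex Riccati equation.

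For the second question, we show that $\rho_\xi$ is nonlinearly stable above $\sigma_c$ and nonlinearly unstable below it. For the third, we prove that all solutions converge when $G$ and $G'$ are bounded and $\sigma$ is large. The stronger statement that all solutions converge as soon as the order states are stable is false, already for $G(u)=2\tanh u$, because of traveling waves.

Section~\ref{sec:model} sets up the equation. Section~\ref{sec:linear} contains the criterion (\ref{eq:criterion}) and the main result, Theorem~\ref{thm:linear}. Small and large perturbations of the nonlinear equation are the subject of section~\ref{sec:nonlinear}, and traveling waves that of section~\ref{sec:waves}. Section~\ref{sec:ns} transfers the results to normalized averages, and section~\ref{sec:conclusion} concludes. The properties of $\Omega$ and $\mu$ are proved in Appendix~\ref{app:A}.

\section{Model and Mean Field Equation}\label{sec:model}

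Let $\TT=\RR/L\ZZ$ and $\sigma>0$. In the Czir\'ok model the positions $x_i\in\TT$ and velocities $u_i\in\RR$ of $N$ agents obey
\[
dx_i=u_i\,dt,\qquad du_i=\Big[G\Big(\frac1N\sum_{j=1}^Nu_j\phi(x_i-x_j)\Big)-u_i\Big]dt+\sigma\,dW_i .
\]
Throughout, $G\in C^2(\RR)$, and $\phi$ is bounded, measurable, even, and nonnegative, with $\frac1L\int_\TT\phi=1$. With $D_k=2\pi k/L$, the coefficients $\phi_k=\frac1L\int_\TT\phi(x)e^{iD_kx}dx$ lie in $[-1,1]$ and tend to zero. The mean field equation is
\begin{equation}\label{eq:FP}
\partial_t\rho=-u\partial_x\rho-\partial_u\big\{[G(V\rho)-u]\rho\big\}+\frac{\sigma^2}{2}\partial_u^2\rho,
\end{equation}
where $V\rho(x)=\iint u'\phi(x-x')\rho(x',u')\,dx'du'$. The density
\[
\rho_\xi(x,u)=\frac{1}{L\sqrt{\pi\sigma^2}}\exp\Big(-\frac{(u-\xi)^2}{\sigma^2}\Big)
\]
is stationary when $G(\xi)=\xi$. It is called an order state if $\xi\neq0$ and the disorder state if $\xi=0$.

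We work in the Banach space $X$ with norm $\|f\|=\iint(1+|u|)|f|\,dx\,du$. We write $\langle f,\psi\rangle=\iint f\psi\,dx\,du$ and $X^0=\{f\in X:\langle f,1\rangle=0\}$. The operator $V$ is bounded from $X$ to $C(\TT)$.

Given a bounded force $F(t,x)$, consider the diffusion
\begin{equation}\label{eq:SDE}
dx_t=u_t\,dt,\qquad du_t=[F(t,x_t)-u_t]\,dt+\sigma\,dW_t .
\end{equation}
For $F\equiv\xi$ its transition semigroup is
\begin{equation}\label{eq:P}
P_t\psi(x,u)=\EE\,\psi\big(x+\xi t+(1-e^{-t})(u-\xi)+Y_t,\ \xi+e^{-t}(u-\xi)+U_t\big),
\end{equation}
with $Y_t=\sigma\int_0^t(1-e^{s-t})dW_s$ and $U_t=\sigma\int_0^te^{s-t}dW_s$. Define $S_t$ by $\langle S_tf,\psi\rangle=\langle f,P_t\psi\rangle$. This is a bounded, positive, strongly continuous semigroup on $X$, which commutes with translations in $x$ and fixes $\rho_\xi$. We denote its generator by $\cL$.

\begin{lemma}\label{lem:S}
There are $C,\nu>0$, locally uniform in $\sigma$, such that
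\[
\|S_tf\|\le Ce^{-\nu t}\|f\|\quad(f\in X^0),\qquad
\|S_t\partial_uf\|\le Ct^{-1/2}e^{-\nu t}\|f\|\quad(f\in X).
\]
\end{lemma}

\begin{proof}
We argue by duality, with $|\psi|\le1+|u|$. For $t\ge1$, the law of $Y_t$ given $U_t$ is Gaussian with variance at least $t/C$, so its projection on $\TT$ has density $1/L+O(e^{-\nu t})$. Let $\bar\psi$ be the average of $\psi$ in $x$, and let $\Phi_t(z)=\EE\bar\psi(z+(1-e^{-t})\xi+U_t)$. Then
\[
|P_t\psi(x,u)-\Phi_t(e^{-t}u)|\le Ce^{-\nu t}(1+|u|).
\]
Gaussian smoothing gives $|\Phi_t(z)|+|\Phi_t'(z)|\le C(1+|z|)$. Treating $|z|\le1$ and $|z|>1$ separately, we get $|\Phi_t(z)-\Phi_t(0)|\le C|z|$. Taking $\nu\le1$, we see that $P_t\psi$ is within $Ce^{-\nu t}(1+|u|)$ of a constant, which proves the first bound.

For $t\le1$ the covariance matrix of $(Y_t,U_t)$ is comparable to $\operatorname{diag}(t^3,t)$, and the $u$-derivative of the mean in (\ref{eq:P}) is $(1-e^{-t},e^{-t})$. Differentiating the Gaussian density gives $|\partial_uP_t\psi|\le Ct^{-1/2}(1+|u|)$. This is the second bound for $t\le1$. For $t>1$ apply the first bound to $S_1\partial_uf\in X^0$.
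\end{proof}

By Girsanov's theorem, (\ref{eq:SDE}) has a weak solution whose law at time $t$ has a density $\rho(t)$. It\^o's formula for $P_{t-s}\psi(x_s,u_s)$ shows that
\begin{equation}\label{eq:mild}
\rho(t)=S_t\rho(0)-\int_0^tS_{t-s}\partial_u\big[(F(s)-\xi)\rho(s)\big]ds .
\end{equation}
For given $F$ this linear equation has a unique solution, by Lemma~\ref{lem:S} and Gronwall's lemma with kernel $t^{-1/2}$. A \emph{solution} of (\ref{eq:FP}) is a continuous $X$-valued solution of (\ref{eq:mild}) with $F=G(V\rho)$. Since $\rho\mapsto(G(V\rho)-\xi)\rho$ is Lipschitz on bounded subsets of $X$, the contraction principle gives a unique solution for as long as its norm stays bounded. If $\rho(0)$ is a probability density, then $\rho(t)$ is the law of (\ref{eq:SDE}), so it remains a probability density. The solution is global if $G$ is bounded.

\section{Linear Stability Analysis}\label{sec:linear}

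Fix $\xi$ with $G(\xi)=\xi$. The linearization of (\ref{eq:FP}) at $\rho_\xi$ is
\[
\partial_tf=(\cL+B)f,\qquad Bf=-G'(\xi)(Vf)\,\partial_u\rho_\xi .
\]
Let $T_t$ be the semigroup generated by $\cL+B$ on $X^0$. It preserves the subspace $X_k\subset X^0$ of functions of the form $e^{-iD_kx}g(u)$. We call the $k$th-order mode \emph{stable} if $T_t$ is bounded on $X_k$ uniformly in $t$. Each mode is governed by three numbers:
\begin{equation}\label{eq:param}
a_k=G'(\xi)\phi_k,\qquad b_k=a_k\xi D_k,\qquad A_k=\frac{\sigma^2D_k^2}{2}.
\end{equation}

\subsection{Dispersion relation of the modes}

For $A>0$ and $\re\lambda>-A$ we set
\begin{equation}\label{eq:K}
K_A(t)=(1-e^{-t})\,e^{-A(t-1+e^{-t})},\qquad \hat K_A(\lambda)=\int_0^\infty K_A(t)e^{-\lambda t}dt .
\end{equation}
With $y=1-e^{-t}$ we have $K_A\le ye^{-Ay^2/2}\le(eA)^{-1/2}$. The derivative $K_A'$ has the sign of $1-y-Ay^2$, which changes once. Also $-AK_A$ is the derivative of $e^{-A(t-1+e^{-t})}$. Hence
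\begin{equation}\label{eq:Knorm}
\|K_A\|_{L^1}=1/A,\qquad \|K_A'\|_{L^1}\le2/\sqrt{eA}.
\end{equation}
Define $\Delta_0(\gamma)=1-G'(\xi)/(1+\gamma)$ and, for $k\neq0$,
\begin{equation}\label{eq:Delta}
\Delta_k(\gamma)=1-(a_k\lambda+ib_k)\hat K_{A_k}(\lambda),\qquad \lambda=\gamma-i\xi D_k .
\end{equation}

\begin{lemma}\label{lem:spec}
In the half-plane $\re\gamma\ge0$, the spectrum of $\cL+B$ on $X_k$ is the set of zeros of $\Delta_k$, and its spectrum on $X^0$ is the union of these sets. This union is finite and consists of eigenvalues. On each of these spaces, $T_t$ decays exponentially if there is no such zero. It is bounded if all such zeros are simple and lie on the imaginary axis.
\end{lemma}

\begin{proof}
Convolution by $\phi$ is a norm limit of finite rank operators on $L^1(\TT)$, so $B$ is compact. We use the following result on quasi-compact semigroups \cite[Section V.3]{EN}. If the generator of an exponentially decaying semigroup is perturbed by a compact operator, then its spectrum in $\re\gamma\ge0$ consists of finitely many poles $\gamma_j$ of the resolvent, of finite algebraic multiplicity. The perturbed semigroup is the sum of an exponentially decaying part and of the terms $e^{\gamma_jt}p_j(t)$, where $p_j$ is an operator-valued polynomial of degree less than the order of the pole.

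On $X_k$ we have $Bf=a_k\ell_k(f)e_k$, where
\[
\ell_k(f)=\langle f,ue^{iD_kx}\rangle,\qquad e_k=-e^{-iD_kx}\partial_u\rho_\xi .
\]
Let $R_k(t)=a_k\ell_k(S_te_k)$. By (\ref{eq:P}), $R_0(t)=G'(\xi)e^{-t}$. For the diffusion with $F\equiv\xi$ started from $\rho_\xi$, the displacement $x_t-x_0$ is Gaussian with mean $\xi t$ and variance $\sigma^2(t-1+e^{-t})$. So, for $k\neq0$, an integration by parts gives
\begin{equation}\label{eq:density}
\langle S_te_k,e^{iD_kx}\rangle=iD_k(1-e^{-t})\,\EE e^{iD_k(x_t-x_0)}=iD_k\,e^{i\xi D_kt}K_{A_k}(t).
\end{equation}
The time derivative of the left-hand side is $iD_k\ell_k(S_te_k)$. Therefore
\begin{equation}\label{eq:R}
R_k(t)=a_k\frac{d}{dt}\big[e^{i\xi D_kt}K_{A_k}(t)\big].
\end{equation}
With $\mathcal R=(\gamma-\cL)^{-1}$ it follows, for every $k$, that
\[
\Delta_k(\gamma)=1-\int_0^\infty R_k(t)e^{-\gamma t}dt=1-a_k\ell_k(\mathcal Re_k).
\]
If $\Delta_k(\gamma)=0$, then $\mathcal Re_k$ is an eigenfunction. Otherwise
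\[
(\gamma-\cL-B)^{-1}=\mathcal R+\Delta_k(\gamma)^{-1}\mathcal RB\mathcal R\quad\text{on }X_k,
\]
so simple zeros give simple poles. This proves the statements on $X_k$. Those on $X^0$ follow because the nonzero Fourier components of a generalized eigenfunction are generalized eigenfunctions.
\end{proof}

\begin{remark}
The function (\ref{eq:R}) is the kernel of the Volterra equation $w_k=\psi_k+R_k*w_k$ derived in \cite{GPY}. There $\psi_k$ decays exponentially, and stability amounts to the boundedness of $w_k$. The resolvent kernel of that equation is $a_k\ell_k(T_te_k)$, so a mode $k\ne0$ that is stable in our sense is stable in the sense of \cite{GPY}. Moreover, (\ref{eq:R}) and (\ref{eq:Knorm}) give
\begin{equation}\label{eq:Rnorm}
\|R_k\|_{L^1}\le\frac{2|a_k|}{\sqrt{eA_k}}+\frac{|b_k|}{A_k}.
\end{equation}
This tends to zero as $\sigma\to\infty$, while the bound used in \cite{GPY} tends to $|a_k|$.
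\end{remark}

\subsection{Exact condition for the stability of the $k$th-order modes}

The zeros of $\Delta_k$ on the imaginary axis are controlled by the function
\begin{equation}\label{eq:Z}
Z(A,\lambda)=\frac{1}{\lambda\hat K_A(\lambda)} .
\end{equation}

\begin{lemma}\label{lem:key}
Let $A>0$. The function $\hat K_A$ has no zero in $\re\lambda\ge0$, and the following statements hold.
\begin{enumerate}
\item There is exactly one $\omega=\Omega(A)>0$ for which $Z(A,i\omega)$ is real. At this point $\re\partial_\lambda Z>0$.
\item The functions $\Omega(A)$ and $\mu(A):=Z(A,i\Omega(A))$ are smooth, with $\Omega'>0$ and $\mu'>0$.
\item They satisfy
\[
\sqrt A\le\Omega(A)\le\min(\sqrt{2A},\sqrt A+A),\qquad 1<\mu(A)\le1+A,\qquad \mu(A)\ge\tfrac12\sqrt{eA}.
\]
\end{enumerate}
\end{lemma}

The proof is given in Appendix~\ref{app:A}. In real terms, $\Omega$ and $\mu$ are determined by
\[
\int_0^\infty K_A(t)\cos(\Omega t)\,dt=0,\qquad \frac1\mu=\Omega\int_0^\infty K_A(t)\sin(\Omega t)\,dt .
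\]
For $k\neq0$ we put
\begin{equation}\label{eq:H}
H_k(\sigma)=\mu(A_k)-a_k-\frac{|b_k|}{\Omega(A_k)} .
\end{equation}

\begin{proposition}\label{prop:mode}
Let $k\neq0$. The number of zeros of $\Delta_k$ in $\re\gamma>0$, counted with multiplicity, is the number of signs for which
\begin{equation}\label{eq:signs}
a_k\pm\frac{b_k}{\Omega(A_k)}>\mu(A_k).
\end{equation}
Its zeros on the imaginary axis are simple. They are the points $i\xi D_k\pm i\Omega(A_k)$ for those signs for which the two sides of (\ref{eq:signs}) are equal. Consequently the $k$th-order mode is stable if and only if $H_k(\sigma)\ge0$, and it decays exponentially if and only if $H_k(\sigma)>0$.
\end{proposition}

\begin{proof}
Fix $A=A_k$ and consider $d(\lambda)=1-(a\lambda+ib)\hat K_A(\lambda)$ for arbitrary $(a,b)\in\RR^2$. Both $\hat K_A$ and $\lambda\hat K_A$ are Laplace transforms of integrable functions. Thus $d\to1$ as $|\lambda|\to\infty$ in $\re\lambda\ge0$, locally uniformly in $(a,b)$. By Rouch\'e's theorem, the number of zeros in $\re\lambda>0$ can change only when a zero meets the imaginary axis.

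We have $d(0)=1-ib/A\neq0$. For $\lambda\ne0$,
\begin{equation}\label{eq:d}
d(\lambda)=\frac{Z(A,\lambda)-a-ib/\lambda}{Z(A,\lambda)} .
\end{equation}
So $d(i\omega)=0$ means $Z(A,i\omega)=a+b/\omega$. By Lemma~\ref{lem:key} and the symmetry $Z(A,\bar\lambda)=\overline{Z(A,\lambda)}$, this happens exactly when $\omega=\pm\Omega$ and $a\pm b/\Omega=\mu$. At such a point the $\lambda$-derivative of the numerator in (\ref{eq:d}) is $\partial_\lambda Z-ib/\Omega^2$, which has positive real part. The zero is therefore simple, and it moves with $a$ according to
\[
\re\frac{\partial\lambda}{\partial a}=\re\frac{1}{\partial_\lambda Z-ib/\Omega^2}>0 .
\]
In the convex region $a+|b|/\Omega<\mu$ no zero lies on the axis. This region contains $(0,0)$, where $d\equiv1$, so in this region there is no zero with $\re\lambda\ge0$. Now fix $b$ and increase $a$. At each of the two values $a=\mu\mp b/\Omega$ one simple zero crosses the axis from left to right at $\pm i\Omega$, and there is no other crossing. This proves the count. The last assertion follows from Lemma~\ref{lem:spec}.
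\end{proof}

\subsection{The critical noise level}

The numbers $a_k$ and $b_k$ do not depend on $\sigma$. By Lemma~\ref{lem:key}, $H_k$ is therefore continuous and strictly increasing on $(0,\infty)$, and it tends to $+\infty$. Let $\sigma_k$ be its unique zero, with $\sigma_k=0$ if it has none. The bounds $\mu>1$ and $\Omega\ge\sqrt A$ give $H_k(\sigma)>1-a_k-\sqrt2|a_k\xi|/\sigma$, so that
\begin{equation}\label{eq:sigmak}
\sigma_k\le\frac{\sqrt2\,|a_k\xi|}{1-a_k}\qquad\text{if }a_k<1 .
\end{equation}
In particular $\sigma_k=\sigma_{-k}\to0$ as $k\to\infty$, and we can define
\begin{equation}\label{eq:sigmac}
\sigma_c(\xi)=\max_{k\ge1}\sigma_k\in[0,\infty).
\end{equation}

\begin{theorem}\label{thm:linear}
Let $G(\xi)=\xi$ and $G'(\xi)<1$.
\begin{enumerate}
\item If $\sigma>\sigma_c(\xi)$, then $\|T_t\|\le Ce^{-\nu t}$ for some $C,\nu>0$.
\item If $\sigma=\sigma_c(\xi)$, then $T_t$ is bounded and $\cL+B$ has an eigenvalue on the imaginary axis.
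\item If $\sigma<\sigma_c(\xi)$, then $\cL+B$ has an eigenvalue with positive real part. The unstable modes are exactly those with $\sigma_k>\sigma$.
\end{enumerate}
Moreover, $\sigma_c(\xi)>0$ if and only if, for some $k\neq0$, either $\xi G'(\xi)\phi_k\neq0$ or $G'(\xi)\phi_k>1$.
\end{theorem}

\begin{proof}
Since $G'(\xi)<1$, the function $\Delta_0$ has no zero in $\re\gamma\ge0$. For $k\neq0$, $H_k(\sigma)$ has the sign of $\sigma-\sigma_k$. The three items now follow from Proposition~\ref{prop:mode} and Lemma~\ref{lem:spec}. As $\sigma\to0$ we have $\mu(A_k)\to1$ and $\Omega(A_k)\to0$. Thus $H_k$ tends to $-\infty$ if $b_k\neq0$, and to $1-a_k$ if $b_k=0$. This gives the last assertion.
\end{proof}

The hypothesis $G'(\xi)<1$ is necessary for decay, since otherwise $G'(\xi)-1\ge0$ is a zero of $\Delta_0$ for every $\sigma$. The threshold also has simple explicit bounds.

\begin{proposition}\label{prop:bounds}
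We always have $\sigma_c(\xi)\le L|G'(\xi)|+\sqrt{L|\xi G'(\xi)|}$. If $0\le G'(\xi)<1$, then
\begin{equation}\label{eq:uniform}
\sigma_c(\xi)\le\frac{\sqrt2\,|\xi|\,G'(\xi)}{1-G'(\xi)}
\end{equation}
for all $L$ and $\phi$. This bound is optimal: it is the limit of $\sigma_c(\xi)$ when $L\to\infty$ and $\phi$ is supported in a fixed interval around $0$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:key} gives $\mu(A_k)\ge3\sigma/L$. If $\sigma$ is at least the first bound, then $a_k\le\sigma/L$ and $|b_k|/\Omega(A_k)\le\sqrt2\,\sigma/L$, so $H_k(\sigma)>0$. Inequality (\ref{eq:uniform}) follows from (\ref{eq:sigmak}) and $|a_k|\le G'(\xi)$. In the stated limit, for fixed $\sigma$, we have $\phi_1\to1$ and $A_1\to0$, hence $\mu(A_1)\to1$ and $\Omega(A_1)/\sqrt{A_1}\to1$. Therefore $H_1(\sigma)\to1-G'(\xi)-\sqrt2|\xi|G'(\xi)/\sigma$, which is negative when $\sigma$ is smaller than the right-hand side of (\ref{eq:uniform}).
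\end{proof}

The left-hand side of (\ref{eq:criterion}) is positively homogeneous in $G'(\xi)$. For fixed $\xi$, the threshold is thus zero at $G'(\xi)=0$ and does not decrease as $G'(\xi)$ moves away from zero in either direction. This accounts for the numerical finding of \cite{GPY} that intermediate interaction strengths are the most stable. For the family $G(u)=\frac{h+1}{5}u-\frac{h}{125}u^3$, $h>4$, used there, the slope at the order states is $(13-2h)/5$. If $\phi$ is not constant, then $h=13/2$ is the only value for which they are stable at every noise level. Theorem~\ref{thm:linear} also covers the simulated case $h=10$, in which $a_1\approx-1.3$ and (\ref{eq:GPY}) fails.

\section{Nonlinear Stability Analysis}\label{sec:nonlinear}

In this section all initial data are probability densities in $X$.

\subsection{Small perturbations}

We first show that $\sigma_c$ is also the threshold for (\ref{eq:FP}). The argument is the usual principle of linearized stability and instability \cite[Chapter 5]{Henry}, with the additional requirement that the perturbed state be nonnegative.

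\begin{theorem}\label{thm:nonlinear}
Let $G(\xi)=\xi$.
\begin{enumerate}
\item If $G'(\xi)<1$ and $\sigma>\sigma_c(\xi)$, then there are $\delta,C,\nu>0$ such that every solution with $\|\rho(0)-\rho_\xi\|\le\delta$ is global and satisfies
\[
\|\rho(t)-\rho_\xi\|\le Ce^{-\nu t}\|\rho(0)-\rho_\xi\| .
\]
\item If $G'(\xi)>1$ or $\sigma<\sigma_c(\xi)$, then there are $\delta>0$ and solutions starting arbitrarily close to $\rho_\xi$ for which $\|\rho(t)-\rho_\xi\|\ge\delta$ at some time.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\rho=\rho_\xi+f$. For $\|f\|\le1$ we have
\[
(G(V\rho)-\xi)\rho=G'(\xi)(Vf)\rho_\xi+O(\|f\|^2)\quad\text{in }X .
\]
By (\ref{eq:mild}), Lemma~\ref{lem:S}, and Gronwall's lemma, there is $\delta_0>0$ such that, for $\|f(0)\|\le\delta_0$, the solution exists on $[0,1]$ and satisfies there $\|f(t)\|\le C\|f(0)\|$ and $\|f(t)-T_tf(0)\|\le C\|f(0)\|^2$. Hence, as long as $\|f(j)\|\le\delta_0$ for the integers $j<n$,
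\begin{equation}\label{eq:iterate}
\|f(n)-T_nf(0)\|\le C\sum_{j=0}^{n-1}\|T_{n-1-j}\|\,\|f(j)\|^2 .
\end{equation}
In the first case $\|T_t\|\le C_1e^{-2\nu t}$ for some $C_1,\nu>0$. For small $f(0)$, induction in (\ref{eq:iterate}) gives $\|f(n)\|\le2C_1e^{-\nu n}\|f(0)\|$, which proves the first item.

The density $\rho_{m(t)}$ solves (\ref{eq:FP}) whenever $m'=G(m)-m$. This proves the second item if $G'(\xi)>1$. Assume then $G'(\xi)\le1$ and $\sigma<\sigma_c(\xi)$. By Proposition~\ref{prop:mode} and Lemma~\ref{lem:spec} there is an eigenvalue $\gamma$ of largest real part $\gamma_r>0$, with eigenfunction $f_*=(\gamma-\cL)^{-1}e_k$ for some $k\neq0$, and $\|T_t\|\le Ce^{3\gamma_rt/2}$.

Let $g_k=e^{-iD_kx}\rho_\xi$. A direct computation gives $(\cL-i\xi D_k)g_k=\frac{i}{2}\sigma^2D_ke_k$. So $f_*$ is a multiple of
\[
(\gamma-i\xi D_k)\int_0^\infty e^{-\gamma t}S_tg_k\,dt-g_k .
\]
Since $|S_tg_k|\le\rho_\xi$, we get $|f_*|\le C\rho_\xi$. Normalize $f_*$ so that $\|\re f_*\|=1$ and take $f(0)=\varepsilon\re f_*$. Then $\rho(0)$ is a probability density for small $\varepsilon$. Multiplying $f_*$ by a phase amounts to translating it, so $\|T_nf(0)\|=y_n:=\varepsilon e^{\gamma_rn}$.

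If $\|f(j)\|\le2y_j\le\delta_0$ for $j<n$, then the right-hand side of (\ref{eq:iterate}) is at most $C_2y_n^2$, with $C_2$ independent of $n$ and $\varepsilon$. By induction, $y_n/2\le\|f(n)\|\le2y_n$ as long as $y_n\le\delta_1:=\min(\delta_0,1/C_2)/2$. At the last such $n$ we have $\|f(n)\|\ge\delta_1e^{-\gamma_r}/2$, whatever the value of $\varepsilon$.
\end{proof}

\subsection{Arbitrary initial data at large noise}

Strong noise spreads the agents over the torus faster than the interaction can gather them. This leads to a result without any smallness assumption on the data.

\begin{theorem}\label{thm:global}
There is an absolute constant $C_0$ with the following property. If $G$ and $G'$ are bounded and
\begin{equation}\label{eq:large}
\sigma\ge\max\Big\{\|G\|_\infty,\ C_0L\,(1+\|G'\|_\infty)^3\|\phi\|_\infty^3\Big\},
\end{equation}
then every solution of (\ref{eq:FP}) converges in $X$ to some $\rho_\xi$ with $G(\xi)=\xi$.
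\end{theorem}

\begin{proof}
In this proof $C$ denotes absolute constants. Let $(x_t,u_t)$ solve (\ref{eq:SDE}) with $F=G(V\rho)$, and let $m(t)=\EE u_t$. We have $\EE|u_t|\le e^{-t}\EE|u_0|+\|G\|_\infty+\sigma/\sqrt2$. After shifting the origin of time we may assume $\EE|u_t|\le2\sigma$ for all $t\ge0$. We measure the spatial inhomogeneity by
\[
J(t)=\sup_{y\in\TT}\ \max\Big\{\big|\EE[u_t(\phi(x_t-y)-1)]\big|,\ \sigma\big|\EE[\phi(x_t-y)-1]\big|\Big\}.
\]

\emph{Step 1: comparison with a uniform force.} Let $\chi$ be a smooth function on $\TT$ with mean zero and $|\chi|\le\|\phi\|_\infty$. Fix $t$. For $s<t$, let $\Psi_0(s,x,u)$ and $\Psi_1(s,x,u)$ be the expectations of $\sigma\chi(\bar x_t)$ and $\bar u_t\chi(\bar x_t)$, where $(\bar x,\bar u)$ solves (\ref{eq:SDE}) with the force $G(m(\cdot))$ and starts from $(x,u)$ at time $s$.

Put $\tau=t-s$ and $\kappa=1-e^{-\tau}$. Then $(\bar x_t,\bar u_t)$ has the law of $(p+Y_\tau,q+U_\tau)$, where $p$ and $q$ are deterministic, $\partial_up=\kappa$, $\partial_uq=e^{-\tau}$, and $|q|\le|u|+\sigma$. The covariance of $Y_\tau$ and $U_\tau$ is $\sigma^2\kappa^2/2$. With $h(z)=\EE\chi(z+Y_\tau)$, Gaussian integration by parts gives
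\begin{align*}
\Psi_0&=\sigma h(p),&\partial_u\Psi_0&=\sigma\kappa h'(p),\\
\Psi_1&=qh(p)+\tfrac12\sigma^2\kappa^2h'(p),&
\partial_u\Psi_1&=e^{-\tau}h(p)+\kappa qh'(p)+\tfrac12\sigma^2\kappa^3h''(p).
\end{align*}
By the concavity of $1-e^{-s}$, the variance $\varsigma^2=\sigma^2\int_0^\tau(1-e^{-s})^2ds$ of $Y_\tau$ satisfies
\[
\varsigma^2\ge\sigma^2\tau\kappa^2/3\ge\sigma^2\min(\tau,\tau^3)/8 .
\]
Split the Gaussian convolution that defines $h$ into two convolutions of variance $\varsigma^2/2$. On functions with mean zero, the first multiplies the supremum norm by at most $\min(1,\sum_{j\ne0}e^{-D_j^2\varsigma^2/4})\le Ce^{-D_1^2\varsigma^2/4}$. The second absorbs the derivatives. Hence, for $n\le2$,
\[
\|h^{(n)}\|_\infty\le C\varsigma^{-n}\Lambda(\tau),\qquad
\Lambda(\tau)=\|\phi\|_\infty\exp\big(-(\sigma/L)^2\min(\tau,\tau^3)\big).
\]
Since $\sigma\kappa/\varsigma\le\sqrt{3/\tau}$ and $\kappa\le\min(1,\tau)$, we obtain, for $j=0,1$,
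\[
\EE|\Psi_j(s,x_s,u_s)|\le C\sigma\Lambda(\tau),\qquad
\EE|\partial_u\Psi_j(s,x_s,u_s)|\le\Gamma(\tau):=C(1+\tau^{-1/2})\Lambda(\tau).
\]
By It\^o's formula, the drift of $\Psi_j(s,x_s,u_s)$ is $[F(s,x_s)-G(m(s))]\partial_u\Psi_j$. We take expectations and then let $\chi$ run through mollifications of $\phi(\cdot-y)-1$, which is allowed because $x_t$ has a density. This yields
\begin{equation}\label{eq:J}
J(t)\le C\sigma\Lambda(t)+\int_0^t\Gamma(t-s)\,\|F(s)-G(m(s))\|_\infty\,ds .
\end{equation}

\emph{Step 2: decay of the inhomogeneity.} For $\sigma\ge2L$, splitting the integral at $\tau=1$ gives $\int_0^\infty\Gamma(\tau)e^\tau d\tau\le C\|\phi\|_\infty(L/\sigma)^{1/3}$. We choose $C_0\ge2$ so that (\ref{eq:large}) implies
\begin{equation}\label{eq:small}
(1+\|G'\|_\infty)\int_0^\infty\Gamma(\tau)e^\tau d\tau\le\frac1{12}.
\end{equation}
Since $|V\rho-m|\le J$, we have $\|F-G(m)\|_\infty\le\|G'\|_\infty J$. Multiply (\ref{eq:J}) by $e^t$ and take the supremum over a finite interval. The integral term is absorbed by (\ref{eq:small}), and $e^t\Lambda(t)$ is bounded. Thus $J(t)=O(e^{-t})$.

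\emph{Step 3: convergence.} The function $m$ is bounded and $m'=G(m)-m+O(e^{-t})$. Suppose that the interval $I=(\liminf m,\limsup m)$ is not empty. At large times a level $z$ with $G(z)\neq z$ can be crossed in only one direction, so $G(z)=z$ on $I$. But then $m'=O(e^{-t})$ while $m\in I$, and $m$ cannot traverse a fixed subinterval of $I$ infinitely often. This is a contradiction. So $m$ has a limit $\xi$, and necessarily $G(\xi)=\xi$. Now $\|F(t)-\xi\|_\infty\to0$ and $\|\rho(t)\|\le1+2\sigma$. Equation (\ref{eq:mild}) and Lemma~\ref{lem:S} give $\|\rho(t)-\rho_\xi\|\to0$.
\end{proof}

\section{Traveling Waves}\label{sec:waves}

At the threshold, a simple zero of $\Delta_k$ crosses the imaginary axis, and by Lemma~\ref{lem:key} the crossing is always transversal. A Lyapunov-Schmidt reduction then produces traveling waves. The next statement applies to the disorder state as well as to the order states.

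\begin{proposition}\label{prop:waves}
Let $G(\xi)=\xi$, $G'(\xi)\neq1$, and $\sigma_c=\sigma_c(\xi)>0$. Let $k$ be the largest integer with $\sigma_k=\sigma_c$, and let $\omega_0=\pm\Omega(\sigma_c^2D_k^2/2)$, with a sign such that $b_k\omega_0\ge0$. For all small $\varepsilon>0$ there are $\sigma^\varepsilon$, $c^\varepsilon$, and a probability density $\rho^\varepsilon\in X$, not uniform in $x$, such that $\rho^\varepsilon(x-c^\varepsilon t,u)$ solves (\ref{eq:FP}) with noise level $\sigma^\varepsilon$. As $\varepsilon\to0$,
\[
\sigma^\varepsilon\to\sigma_c,\qquad c^\varepsilon\to c_0:=\xi+\omega_0/D_k,\qquad \|\rho^\varepsilon-\rho_\xi\|\to0 .
\]
\end{proposition}

\begin{proof}
The parameter $p=(\sigma,c)$ ranges over a small neighborhood of $p_0=(\sigma_c,c_0)$. Let $\tau_yf(x,u)=f(x+y,u)$ and
\[
\mathcal Wf=-\int_0^\infty\tau_{ct}S_t\partial_uf\,dt .
\]
By Lemma~\ref{lem:S} and (\ref{eq:P}), $\mathcal W$ is uniformly bounded on $X$ and strongly continuous in $p$. Let $\mathcal E$ be the space of real continuous $L/k$-periodic functions, and let $E\in\mathcal E$ be small. For $g\in X$, the function $g(x-ct,u)$ solves (\ref{eq:mild}) with $F=\xi+E(x-ct)$ if and only if
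\[
g=\langle g,1\rangle\rho_\xi+\mathcal W(Eg).
\]
Indeed, one direction follows by letting $t\to\infty$ in (\ref{eq:mild}) after translating by $ct$, and the other by applying $\tau_{ct}S_t$. By a Neumann series, there is a unique solution $g[E]$ of mass one, and all other solutions are its multiples. The linear evolution preserves positivity and mass, so $|g[E]|$ is a solution too. Hence $g[E]\ge0$.

It remains to solve $E=G(Vg[E])-\xi$. We write this equation as
\[
(I-\cK)E=\cQ(E),\qquad \cK E=G'(\xi)V\mathcal W(E\rho_\xi),
\]
where $\cQ(0)=0$ and $\|\cQ(E)-\cQ(E')\|_\infty\le C(\|E\|_\infty+\|E'\|_\infty)\|E-E'\|_\infty$. By the proof of Lemma~\ref{lem:spec}, $I-\cK$ multiplies $e^{-iD_jx}$ by $\Delta_j(iD_jc)$.

For $j\in k\ZZ\setminus\{\pm k\}$ these multipliers are nonzero at $p_0$. For $j=0$ this holds because $G'(\xi)\ne1$, and for $|j|>k$ because $\sigma_j<\sigma_c$. They tend to one as $|j|\to\infty$, uniformly in $p$, by (\ref{eq:Rnorm}). So they are bounded away from zero near $p_0$, and $I-\cK$ is uniformly invertible in $L^2(\TT)$ on these modes. Since $\cK$ is bounded from $L^2(\TT)$ to $C(\TT)$, the identity $(I-\cK)^{-1}=I+\cK(I-\cK)^{-1}$ gives the same conclusion in the supremum norm.

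Set $E=\varepsilon\cos(D_kx)+E^\perp$, where $E^\perp\in\mathcal E$ has no modes $\pm k$. The contraction principle solves the equations for the modes $j\neq\pm k$, with $E^\perp=O(\varepsilon^2)$ continuous in $p$. One complex equation is left:
\begin{equation}\label{eq:reduced}
\Delta_k(iD_kc)=\frac{2}{\varepsilon L}\int_\TT\cQ(E)e^{iD_kx}dx .
\end{equation}
Its right-hand side is continuous in $p$ and is $O(\varepsilon)$. Its left-hand side vanishes at $p_0$. In the coordinates $A=A_k$ and $\omega=D_k(c-\xi)$ it equals, by (\ref{eq:d}), a smooth nonvanishing factor times
\[
Z(A,i\omega)-a_k-b_k/\omega .
\]
The imaginary part of this expression has $\omega$-derivative $\re\partial_\lambda Z>0$ at $p_0$. Along the curve where the imaginary part vanishes, the real part is $\mu(A)-a_k-|b_k|/\Omega(A)$, which has a positive derivative. So the left-hand side of (\ref{eq:reduced}) is a local diffeomorphism onto a neighborhood of $0\in\CC$. Brouwer's fixed point theorem gives a solution $p=p_0+O(\varepsilon)$. We take $\rho^\varepsilon=g[E]$, which is not uniform because $E$ is not constant.
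\end{proof}

\begin{proposition}\label{prop:counter}
Let $G(u)=2\tanh u$, with fixed points $0$ and $\pm\xi_e$. Let $L=10$ and $\phi=5\cdot\mathbf 1_{[-1,1]}$. There is a noise level $\sigma>2\sigma_c(\pm\xi_e)$ at which (\ref{eq:FP}) has a solution that does not converge. In particular, condition (\ref{eq:large}) in Theorem~\ref{thm:global} cannot be replaced by the stability of the order states.
\end{proposition}

\begin{proof}
We have $1.9<\xi_e<2$, so $G'(\xi_e)=2-\xi_e^2/2\in(0,0.2)$, and (\ref{eq:uniform}) gives $\sigma_c(\pm\xi_e)<0.71$. At $\xi=0$ we have $b_1=0$ and $a_1=2\sin(\pi/5)/(\pi/5)>1.8$. Since $\mu(A)\le1+A$, the equation $\mu(A_1)=a_1$ forces $A_1>0.8$. Thus $\sigma_c(0)\ge\sigma_1>5\sqrt{1.6}/\pi>2$. Proposition~\ref{prop:waves} with $\xi=0$ yields nonuniform waves with nonzero speed at noise levels larger than $2$.
\end{proof}

\section{The Nonsymmetric Model}\label{sec:ns}

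We turn to the normalization of Motsch and Tadmor \cite{MT}, which is called nonsymmetric in \cite{GPY} and locally scaled in \cite{BGHOP}. In (\ref{eq:FP}), $V\rho$ is replaced by
\begin{equation}\label{eq:Vns}
V^{\rm ns}\rho(x)=\frac{\iint u'\phi(x-x')\rho(x',u')\,dx'du'}{\iint\phi(x-x')\rho(x',u')\,dx'du'},
\end{equation}
with the value $0$ where the denominator vanishes. Note that $\mu$ is a bijection from $(0,\infty)$ onto $(1,\infty)$.

\begin{theorem}\label{thm:ns}
For the model (\ref{eq:Vns}), Proposition~\ref{prop:mode}, items (1)--(3) of Theorem~\ref{thm:linear}, Theorem~\ref{thm:nonlinear}, and Proposition~\ref{prop:waves} hold with $b_k$ replaced by $0$. The threshold is
\[
\sigma_c^{\rm ns}(\xi)=\max\Big\{\frac{\sqrt{2\mu^{-1}(a_k)}}{D_k}\ :\ k\ge1,\ a_k>1\Big\},
\]
and it is zero if this set is empty. Theorem~\ref{thm:global} holds for every global solution.
\end{theorem}

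\begin{proof}
The denominator in (\ref{eq:Vns}) equals one at $\rho_\xi$. So $V^{\rm ns}$ is a smooth map from a neighborhood of $\rho_\xi$ in $X$ to $C(\TT)$. Its derivative at $\rho_\xi$ is the operator $V$ with the weight $u'$ replaced by $u'-\xi$. Accordingly $\ell_k(f)$ becomes $\langle f,(u-\xi)e^{iD_kx}\rangle$. The kernel $R_0$ is unchanged. For $k\ne0$, (\ref{eq:density}) and (\ref{eq:R}) give
\[
R_k(t)=a_ke^{i\xi D_kt}K_{A_k}'(t),\qquad \Delta_k(\gamma)=1-a_k\lambda\hat K_{A_k}(\lambda).
\]
This is (\ref{eq:Delta}) with $b_k=0$, and (\ref{eq:Rnorm}) holds with $b_k=0$. The proofs of the four local statements use $V$ only through its smoothness near $\rho_\xi$, its translation invariance, and its derivative, so they apply unchanged.

In the proof of Theorem~\ref{thm:global}, inequality (\ref{eq:J}) holds for any force bounded by $\|G\|_\infty$. The bound $\|F-G(m)\|_\infty\le2\sigma$ and (\ref{eq:small}) give $\limsup J\le\sigma/6$. After a further shift of time, $J\le\sigma/2$, so the denominator in (\ref{eq:Vns}) is at least $1/2$. Then $|V^{\rm ns}\rho-m|\le2(J+|m|J/\sigma)\le6J$. Because of (\ref{eq:small}), Steps 2 and 3 go through with this bound in place of $|V\rho-m|\le J$.
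\end{proof}

Thus a stationary state with $G'(\xi)<1$ is nonlinearly stable at every noise level if and only if $G'(\xi)\phi_k\le1$ for all $k\neq0$. This condition holds for every $\phi$ when $-1\le G'(\xi)<1$. This proves the unconditional stability observed in \cite{BGHOP} and determines its range of validity. The last assertion of the theorem settles, at large noise, the question of convergence left open in \cite{BFOZ}.

\section{Conclusion}\label{sec:conclusion}

The stability of a stationary state of the mean field Czir\'ok model is decided by the sign of $1-G'(\xi)$ and by the inequalities (\ref{eq:criterion}). Increasing the noise never destabilizes a stable state. When $G'(\xi)<1$, one critical level separates instability from exponential stability, both linearly and nonlinearly. The two normalizations of the model differ only by the term containing $\xi D_k$ in (\ref{eq:criterion}), which is responsible for the instability of the order states at small noise in the symmetric model.

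We have not treated nonlinear stability in the borderline cases $\sigma=\sigma_c$ and $G'(\xi)=1$, where the linearization can be neutral. Convergence from arbitrary data holds at large noise, but can fail at noise levels where both order states are stable. Condition (\ref{eq:large}) is only sufficient. The exact range of global convergence and the stability of the traveling waves remain open.

\appendix

\section{Proof of Lemma \ref{lem:key}}\label{app:A}

\emph{Step 1: a Riccati equation.} For $n\ge0$, real $A$, and $\re\lambda>-A$, let
\[
I_n(A,\lambda)=\int_0^\infty(1-e^{-t})^n\,e^{-A(t-1+e^{-t})-\lambda t}\,dt ,
\]
so that $I_1=\hat K_A$. Integration by parts and differentiation under the integral give
\begin{gather}
\lambda I_0+AI_1=1,\qquad (\lambda+n)I_n+AI_{n+1}=nI_{n-1}\quad(n\ge1),\label{eq:rec}\\
(\partial_A-\partial_\lambda)I_n=I_{n+1}.\label{eq:der}
\end{gather}
Integrals and recursions of this kind are familiar from the Kramers and Vlasov-Fokker-Planck equations \cite{Risken,BM}.

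Let $A>0$ and $\re\lambda\ge0$. Multiply the $j$th relation in (\ref{eq:rec}) by $A^j\bar I_j/j!$, take real parts, and sum over $j>n$. The sum telescopes and the $I_j$ are bounded, so
\[
\frac{A^{n+1}}{n!}\re(I_{n+1}\bar I_n)=\sum_{j>n}\frac{A^j}{j!}(\re\lambda+j)|I_j|^2 .
\]
The right-hand side is positive. Otherwise the recursion would force all $I_j$ to vanish, contrary to $\lambda I_0+AI_1=1$. Hence no $I_n$ vanishes, and $\re(I_{n+1}/I_n)>0$. Define
\[
M=\frac{2I_1}{I_2}=\lambda+2+\frac{AI_3}{I_2},\qquad r=\frac{2A}{M}=\frac{AI_2}{I_1}=r_1-ir_2,
\]
with $r_1,r_2$ real. By (\ref{eq:rec}),
\begin{equation}\label{eq:Zr}
Z=\lambda+1+\frac A\lambda+r,\qquad r_1>0,\qquad \re M\ge\re\lambda+2 .
\end{equation}
The functions $M$ and $r$ are also smooth near $A=0$ when $\re\lambda>0$, because there $I_2=2/(\lambda(\lambda+1)(\lambda+2))\ne0$. At $A=0$ we have $M=\lambda+2$ and $r=0$. With $\cD=A(\partial_A-\partial_\lambda)$, identity (\ref{eq:der}) gives
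\begin{equation}\label{eq:riccati}
\cD\log M=r+\lambda+2-M,\qquad \cD r=2A-r(r+\lambda+1).
\end{equation}

\emph{Step 2: a maximum principle.} Fix $A_0>0$ and $\omega>0$, and consider the segment
\[
\mathcal S=\{(A,\lambda):0\le A\le A_0,\ \lambda=A_0-A+i\omega\},
\]
which ends at the point of interest $(A_0,i\omega)$. Along $\mathcal S$ we have $\cD=A\,d/dA$. A smooth real function $y$ on $\mathcal S$ therefore satisfies $\cD y\ge0$ at a maximum and $\cD y\le0$ at a minimum, the endpoints included. Applying this to $|y|^2$ for a complex function $y$, we get
\begin{equation}\label{eq:max}
\cD y=s-ny\ \text{ and }\ \re n>0\ \text{ on }\mathcal S\quad\Longrightarrow\quad\max_{\mathcal S}|y|\le\max_{\mathcal S}\frac{|s|}{\re n}.
\end{equation}
By (\ref{eq:riccati}), $\cD r_2=r_1\omega-(2r_1+\re\lambda+1)r_2$. Evaluating at the minimum and at the maximum of $r_2$, we find $0\le r_2<\omega/2$ on $\mathcal S$. Consequently
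\begin{equation}\label{eq:ImZ}
\im Z(A_0,i\omega)=\omega-\frac{A_0}{\omega}-r_2
\end{equation}
is negative if $\omega^2<A_0$ and positive if $\omega^2\ge2A_0$. From now on we assume $\omega^2\le2A_0$.

\emph{Step 3: bounds on $r$.} Write $M=|M|e^{i\vartheta}$, so that $r=|r|e^{-i\vartheta}$. By Step 2, $0\le\vartheta<\pi/2$ on $\mathcal S$. The imaginary part of the first equation in (\ref{eq:riccati}) is
\[
\cD\vartheta=\omega-(|M|+|r|)\sin\vartheta .
\]
By (\ref{eq:Zr}), $A\ge A_0+2-|M|$. Using $|r|=2A/|M|$, we get
\[
|M|+|r|\ge|M|+\frac{2A_0+4}{|M|}-2\ge2\sqrt{2A_0+4}-2\ge\sqrt3\sqrt{2A_0}\ge\sqrt3\,\omega .
\]
The third inequality is the Cauchy-Schwarz inequality for the vectors $(\sqrt3,1)$ and $(\sqrt{2A_0},2)$. Evaluating at the maximum of $\vartheta$, we obtain on $\mathcal S$
\begin{equation}\label{eq:angle}
0\le\sin\vartheta\le1/\sqrt3,\qquad\cos\vartheta\ge\sqrt{2/3}.
\end{equation}
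In particular $N:=M+r$ satisfies
\begin{equation}\label{eq:N}
\re N=(|M|+|r|)\cos\vartheta\ge2,\qquad|\im N|\le\re N/\sqrt2 .
\end{equation}
Next, $|r/M|$ attains its maximum on $\mathcal S$ at a point with $A>0$. At that point
\[
0\le\cD\log|r/M|=1-2(\re\lambda+2)+2(|M|-|r|)\cos\vartheta ,
\]
so the maximum is less than one. Since $rM=2A$, this means that
\begin{equation}\label{eq:rsize}
|r|\le\sqrt{2A}\quad\text{on }\mathcal S.
\end{equation}

\emph{Step 4: bounds on the derivatives of $r$.} Introduce the smooth functions
\[
g=\partial_\lambda\log M,\qquad v=rg,\qquad \eta=1-A\partial_A\log M,\qquad \zeta=2\eta-\lambda g-1 .
\]
Then $\partial_\lambda r=-v$, $A\partial_Ar=r\eta$, and $Ag=Mv/2$. The operator $\cD$ commutes with $\partial_\lambda$, and $\cD(A\partial_A)=(A\partial_A)\cD+A\partial_\lambda$. Differentiating (\ref{eq:riccati}) therefore gives
\[
\cD v=r-(2r+\lambda+1)v,\qquad \cD g=1-Ng,\qquad \cD\eta=M-Ag-N\eta .
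\]
The first equation in (\ref{eq:riccati}) also reads $\eta+Ag=M-r-\lambda-1$. Together with $\cD\lambda=-A$, this yields
\[
\cD\zeta=2M-Ag-\lambda-N(\zeta+1)=1+\eta-N\zeta .
\]
We now apply (\ref{eq:max}) three times. First, by (\ref{eq:angle}),
\begin{equation}\label{eq:v}
|v|\le\max_{\mathcal S}\frac{1}{2\cos\vartheta}\le\sqrt{3/8}<0.62 .
\end{equation}
Second, $\cD(\eta-\frac12)=\frac12(M-r-Mv)-N(\eta-\frac12)$, and so, by (\ref{eq:N}),
\[
|\eta-\tfrac12|\le\max_{\mathcal S}\frac{1+|v|}{2\cos\vartheta}\le\sqrt{3/8}+\frac38<1 .
\]
Third, $\cD(\zeta-\frac12)=\frac12(3-N)+(\eta-\frac12)-N(\zeta-\frac12)$. By (\ref{eq:N}), with $z=1/\re N$,
\begin{equation}\label{eq:zeta}
|\zeta-\tfrac12|\le\max_{0\le z\le1/2}\Big(\frac12\sqrt{(3z-1)^2+\tfrac12}+z\Big)=\frac{2+\sqrt3}{4}<0.94 .
\end{equation}
The function of $z$ is convex, so its maximum is found by comparing the two endpoints.

\emph{Step 5: uniqueness of the frequency.} We evaluate at the endpoint of $\mathcal S$ and write $A$ for $A_0$. By (\ref{eq:Zr}),
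\begin{equation}\label{eq:Zprime}
\partial_\lambda Z=1+\frac{A}{\omega^2}-v,\qquad 1+\frac A{\omega^2}\ge\frac32 .
\end{equation}
So (\ref{eq:v}) shows that $\re\partial_\lambda Z>0$, and that $\alpha=\arg\partial_\lambda Z$ satisfies
\begin{equation}\label{eq:alpha}
|\sin\alpha|\le\tfrac23\sqrt{3/8}=1/\sqrt6,\qquad\cos\alpha\ge\sqrt{5/6}.
\end{equation}
Since $\partial_\omega\im Z(A,i\omega)=\re\partial_\lambda Z$, the function (\ref{eq:ImZ}) is strictly increasing on $(0,\sqrt{2A}]$. By Step 2 it has exactly one positive zero $\Omega(A)$, and $\sqrt A\le\Omega(A)<\sqrt{2A}$. This proves the first item. The implicit function theorem shows that $\Omega$ and $\mu$ are smooth.

At $\omega=\Omega$ we have
\begin{equation}\label{eq:atzero}
\mu=1+r_1,\qquad r_2=\Omega-A/\Omega .
\end{equation}
Since $|r|=2A/|M|\le A$, we get $1<\mu\le1+A$ and $\Omega\le\sqrt A+A$. Finally $1/\mu=i\Omega\hat K_A(i\Omega)\le\|K_A'\|_{L^1}\le2/\sqrt{eA}$ by (\ref{eq:Knorm}). This proves the third item.

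\emph{Step 6: monotonicity.} By (\ref{eq:Zr}) and the definition of $\zeta$,
\[
2A\partial_AZ+\lambda\partial_\lambda Z=Z-1+r\zeta .
\]
Differentiating $\mu(A)=Z(A,i\Omega(A))$ and using (\ref{eq:atzero}), we obtain
\begin{equation}\label{eq:master}
2A\mu'=r_1+r\zeta+i(2A\Omega'-\Omega)\,\partial_\lambda Z .
\end{equation}
Multiply by $e^{-i\alpha}/|r|$ and take real parts. The last term drops out. By (\ref{eq:angle}), (\ref{eq:zeta}), and (\ref{eq:alpha}),
\begin{align*}
\frac{2A\mu'\cos\alpha}{|r|}&=\cos\vartheta\cos\alpha+\re\big(\zeta e^{-i(\vartheta+\alpha)}\big)\\
&\ge\frac32\cos\vartheta\cos\alpha-\frac12|\sin\vartheta\sin\alpha|-0.94
\ \ge\ \frac{\sqrt5}{2}-\frac{1}{2\sqrt{18}}-0.94>0.05 .
\end{align*}
Hence $\mu'>0$. Now take imaginary parts in (\ref{eq:master}). By (\ref{eq:v}), (\ref{eq:zeta}), (\ref{eq:Zprime}), (\ref{eq:atzero}), and (\ref{eq:rsize}),
\begin{align*}
2A\Omega'\re\partial_\lambda Z&=\Omega\re\partial_\lambda Z-\im(r\zeta)
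\ \ge\ 0.38\,\Omega+\frac A\Omega+\frac{r_2}{2}-0.94\,|r|\\
&\ge0.88\,\Omega+\frac{A}{2\Omega}-0.94\sqrt{2A}.
\end{align*}
The last expression is increasing in $\Omega$ for $\Omega\ge\sqrt A$, so it is at least $(1.38-0.94\sqrt2)\sqrt A>0$. Hence $\Omega'>0$, and the second item is proved. \qed

\end{document}
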